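\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\MinA}{\operatorname{MinA}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Conformal spheres with non-negative scalar curvature]
{Conformal spheres with non-negative scalar curvature and no small minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the MinA scalar compactness conjecture of Gromov--Sormani for conformally flat metrics on the three-sphere. A sequence with non-negative scalar curvature, bounded diameter and no closed minimal surface of small area subconverges in the volume preserving intrinsic flat sense. The limit is a geodesic space and is the initial datum of a Yamabe flow with non-negative scalar curvature. In every higher dimension the statement is false, but the convergence holds if the MinA condition is replaced by uniform integrability of the volume forms.
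\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the Ricci curvature and an upper bound on the diameter make a family of closed manifolds precompact in the Gromov--Hausdorff topology. Nothing of the kind holds for the scalar curvature, because one can attach many thin wells to a round sphere and keep its scalar curvature positive. Gromov \cite{Gromov2014} suggested using the intrinsic flat distance of Sormani--Wenger \cite{SW} instead. By Wenger \cite{Wenger2011}, bounds on volume and diameter then give a convergent subsequence, but volume may be lost and the limit may be disconnected or zero. To prevent this, Sormani \cite{Sormani2017} proposed a lower bound on $\MinA(M,g)$, the infimum of the areas of the closed embedded minimal hypersurfaces of $(M,g)$.

The MinA scalar compactness conjecture of Gromov--Sormani \cite[Conjecture 4.1]{Sormani2021} concerns closed oriented three-manifolds with non-negative scalar curvature, bounded volume and diameter, and $\MinA$ bounded away from zero. It predicts that a subsequence converges, in the volume preserving intrinsic flat sense, to a rectifiable geodesic space with Euclidean tangent cones and non-negative scalar curvature in a generalized sense. Park--Tian--Wang \cite{PTW} treated rotationally symmetric metrics. Tian--Wang \cite{TW} obtained Sobolev compactness for warped products on $\Sp^2\times\Sp^1$, and an unbounded limit in this class is analyzed in \cite{STW,STY}. The drawstrings of Kazaras--Xu \cite{KX} show that Euclidean tangent cones cannot be expected at every point. For the complementary problem of passing the curvature bound to a limit which is assumed to exist and to be smooth, see \cite{MY,VF}.

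The conformal case was taken up by Allen--Tian--Wang \cite{ATW}, for metrics conformal to the round sphere $(\Sp^n,h)$. They replaced the MinA condition by a uniform integrability condition on the volume forms, and proved that the conformal factors subconverge in Lebesgue spaces, and weakly in Sobolev spaces, to a positive lower semicontinuous function. This left open whether the metric spaces converge, and whether the MinA condition prevents concentration of volume. We answer both questions.

\begin{thm}\label{main}
Let $g_i$ be a sequence of conformally flat metrics on $\Sp^3$ such that
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $R(g_i)\geq0$;
\item[(ii)] $\diam(\Sp^3,g_i)\leq\Lambda$;
\item[(iii)] $\MinA(\Sp^3,g_i)\geq\Lambda^{-1}$
\end{enumerate}
for some $\Lambda>0$. Then a subsequence converges in the volume preserving intrinsic flat sense to a non-zero integral current space $(X,d,T)$, and $(X,d)$ is geodesic. Modulo diffeomorphisms, all the conclusions of Theorem \ref{main2} hold for this subsequence.
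\end{thm}

No volume bound is assumed here; it is part of the conclusion. The limit is described by the next theorem, which holds in all dimensions.

\begin{thm}\label{main2}
Let $g_i=u_i^{\frac4{n-2}}h$ be metrics on $\Sp^n$ $(n\geq3)$ such that
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $R(g_i)\geq0$;
\item[(ii)] $\diam(\Sp^n,g_i)\leq\Lambda$ and $\Vol(\Sp^n,g_i)\geq\Lambda^{-1}$;
\item[(iii)] the functions $u_i^{\frac{2n}{n-2}}$ are uniformly integrable.
\end{enumerate}
Then a subsequence of $u_i$ converges in $L^{\frac{2n}{n-2}}$ to a lower semicontinuous function $u:\Sp^n\to(0,\infty]$. If $d$ denotes the length distance of $g_\infty=u^{\frac4{n-2}}h$, then:
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(a)] $(\Sp^n,g_i)$ converges in the volume preserving intrinsic flat sense to a space $(X,d,T)$ with $\|T\|=dV_{g_\infty}$. Its completion is $(\Sp^n,d)$, which is geodesic.
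\item[(b)] The limit is infinitesimally Euclidean at almost every $x$: as $r\to0$, the averages over round balls satisfy
\[
\fint_{B_r(x)}|u-u(x)|^{\frac{2n}{n-2}}\to0,\qquad
\frac1r\fint_{B_r(x)}\fint_{B_r(x)}\big|d-u(x)^{\frac2{n-2}}d_h\big|\to0 .
\]
\item[(c)] $-\Delta_hu+\frac{n(n-2)}4u\geq0$ as a distribution. There is a smooth Yamabe flow $g(t)$, $t\in(0,T_0]$, with $R(g(t))\geq0$, which converges to $g_\infty$ as $t\to0$, both pointwise and in the volume preserving intrinsic flat sense.
\end{enumerate}
\end{thm}

\begin{rem}
Statements (b) and (c) are the senses in which we obtain Euclidean tangent cones and generalized non-negative scalar curvature. The tangent cones are measure theoretic, so they disregard thin wells. We make no claim about metrics which are not conformally flat.
\end{rem}

The dimension restriction in Theorem \ref{main} cannot be removed.

\begin{thm}\label{main3}
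For each $n\geq4$ there are metrics $g_i$ conformal to $(\Sp^n,h)$, with positive scalar curvature, bounded volume and diameter, and $\MinA$ bounded away from zero, such that no subsequence converges in the volume preserving intrinsic flat sense.
\end{thm}

Our starting point is the idea that Chu--Lee \cite{CL} used for the stability of conformal tori, following Allen \cite{Allen}. Under a lower scalar curvature bound, the Yamabe flow smooths a metric from below and loses little volume, which is the situation of Allen--Perales--Sormani \cite{APS}. Chu--Lee assume a supercritical $L^{p}$ bound on the conformal factor, and their limit is smooth. In Section \ref{flow} we run the flow at the critical exponent, and in Section \ref{compact} we use it to construct and identify a singular limit.

Most of the work lies in Section \ref{volume}, where uniform integrability is derived from the MinA condition. A lower bound on $\MinA$ allows thin wells, and one must rule out a finely branched tree of wells which carries a definite volume. We push a $\mu$-bubble \cite{Gromov4} inwards against a small friction. Since there is no small minimal surface at which to stop, it must sweep most regions almost continuously. The stability inequality of Schoen--Yau \cite{SY} then shows that wells cannot branch in such a region. This step was suggested by the fact that positive mass obstructs area-minimizing surfaces \cite{CCE}. The examples are given in Section \ref{examples}.

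\section{Estimates along the Yamabe flow}\label{flow}

Write $N=\frac{n+2}{n-2}$, $q=\frac{2n}{n-2}$ and $\cL=-\Delta_h+\frac{n(n-2)}4$. The kernel of $\cL^{-1}$ is $G(x,y)=c_n|x-y|^{2-n}$, where $|x-y|$ is the chordal distance. We consider a metric $g_0=u_0^{\frac4{n-2}}h$ with
\[
{\bf(A)}:\quad
\left\{\begin{array}{l}
R(g_0)\geq0,\ \text{that is, }\cL u_0\geq0;\\[1mm]
\Vol(\Sp^n,g_0)\geq\Lambda^{-1};\\[1mm]
\|(u_0-K)_+\|_{L^q}\leq\omega(K)\ \text{ for all }K\geq0,
\end{array}\right.
\]
where $\omega$ is bounded and tends to zero at infinity. The Yamabe flow $\de_tg=-R(g)g$ becomes
\begin{equation}\label{YF}
\de_tu^N=-(n-1)N\cL u,\qquad u(0)=u_0 .
\end{equation}
Constants in this section depend only on $n,\Lambda,\omega$.

\subsection{Lower bound of the conformal factor}

\begin{prop}\label{low}
The flow exists on a uniform interval $[0,T_0]$. On this interval $R(g(t))\geq0$, $u(t)$ is non-increasing in $t$, and
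\[
u(t)\geq c>0,\qquad\int_{\Sp^n}(u_0-u(t))^N\,dV_h\leq Ct .
\]
\end{prop}

\begin{proof}
Since $G$ is bounded below and $\cL u_0\geq0$,
\begin{equation}\label{harnack}
\min u_0\geq c(n)\int\cL u_0=c'(n)\int u_0 .
\end{equation}
Also $\Lambda^{-1/q}\leq\|u_0\|_{L^q}\leq(K^{q-1}\int u_0)^{1/q}+\omega(K)$ for every $K$. Hence $\min u_0\geq c$.

The equation $(\de_t-(n-1)\Delta_{g(t)})R=R^2$ preserves $R\geq0$, so $\de_tu\leq0$. The minimum principle gives $\min u(t)^{N-1}\geq\min u_0^{N-1}-Ct$. The flow continues as long as $u$ has positive upper and lower bounds, by the Krylov--Safonov and Schauder estimates. This gives $T_0$. Finally $(u_0-u)^N\leq u_0^N-u^N$, and $\frac d{dt}\int u^N=-C(n)\int u\geq-C$.
\end{proof}

\subsection{Upper bound of the conformal factor}
At the critical exponent, smallness takes the place of the extra integrability in \cite{CL}. We integrate the equation in time, as is common for fast diffusion \cite{HP}.

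\begin{prop}\label{up}
If $t\in(0,T_0]$, $K>0$ and $\omega(K)^{N-1}\leq c(n)t$, then $u(t)\leq2K$.
\end{prop}

\begin{proof}
By Kato's inequality, $\de_t(u^N-\kappa^N)_+\leq-(n-1)N\cL(u-\kappa)_+$ for $\kappa>0$. Integrate over $[t',t'']$, apply $\cL^{-1}$ and use $\de_tu\leq0$. This gives
\[
(t''-t')\,(u(t'')-\kappa)_+\leq\cL^{-1}(u(t')^N-\kappa^N)_+ .
\]
Put $t_k=(1-2^{-k})t$, $K_k=(2-2^{-k})K$ and $y_k=\|(u(t_k)-K_k)_+\|_{L^q}$. Where $u>K_{k+1}$ we have $u\leq2^{k+2}(u-K_k)$. Since $\cL^{-1}:L^{q/N}\to L^q$ is bounded,
\[
y_{k+1}\leq C(n)\,t^{-1}2^{(N+1)k}y_k^N .
\]
Therefore $y_k\to0$ if $y_0^{N-1}\leq c(n)t$.
\end{proof}

\subsection{The limiting flow}

\begin{prop}\label{limitflow}
Let $u_i$ satisfy {\bf(A)}, and let $u_i(t)$ be the corresponding flows. A subsequence converges smoothly on compact subsets of $\Sp^n\times(0,T_0]$ to a Yamabe flow $u(t)\geq c$ with non-negative scalar curvature. Let $u=\sup_tu(t)$. Then $u_i\to u$ and $u(t)\to u$ in $L^q$, the distribution $\mu=\cL u$ is a non-negative measure, and $u(x)=\int G(x,y)\,d\mu(y)$ for every $x$.
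\end{prop}

\begin{proof}
By Propositions \ref{low} and \ref{up}, equation \eqref{YF} is uniformly parabolic away from $t=0$, which gives the smooth limit. Since $\|u_i-u_i(t)\|_{L^N}^N\leq Ct$, both convergences hold in $L^N$. Uniform integrability improves this to $L^q$, and $\cL u\geq0$ follows. In a stereographic chart, $u$ corresponds to an increasing limit of superharmonic functions, which is superharmonic. It agrees with the potential of $\mu$ almost everywhere, hence everywhere.
\end{proof}

\section{Volume estimate under the MinA condition}\label{volume}

In this section $g$ is a smooth metric conformal to $(\Sp^3,h)$ with $R(g)\geq0$. In a stereographic chart,
\[
g=u^4g_{\rm euc},\qquad u(x)=\int_{\RR^3}\frac{d\mu(y)}{|x-y|},
\]
where $\mu$ is a finite positive measure. Balls, distances, diameters of sets, volumes $|E|$ and curvatures of surfaces are Euclidean. The $g$-perimeter is $P(E)=\int_{\de^*E}u^4\,d\cH^2$. The constants $C,c$ are absolute unless stated otherwise. Define
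\[
U(x,r)=\int\frac{d\mu(y)}{r+|x-y|},\qquad\rho(x,r)=rU(x,r)^2,\qquad\theta(x,r)=-r\,\de_r\log U(x,r).
\]
For $B=B_r(x)$ we write $\rho(B)=\rho(x,r)$. It is roughly the $g$-radius of $B$ when smaller wells are ignored. Our goal is the following.

\begin{prop}\label{UI}
Suppose that
\[
{\bf(B)}:\quad\diam(\Sp^3,g)\leq\Lambda,\qquad\MinA(\Sp^3,g)\geq\Lambda^{-1},\qquad\rho(0,1)\geq\Lambda^{-1}.
\]
Then $\|(u-K)_+\|_{L^6(B_{r_1}(0))}\leq\omega(K)$, where $r_1>0$ and the bounded function $\omega$ depend only on $\Lambda$, and $\omega(K)\to0$ as $K\to\infty$.
\end{prop}

\subsection{Potential estimates}
We have $0\leq\theta\leq1$. Each of $U,\rho,\theta$ changes by a bounded factor when $r$ does, or when $x$ moves by $O(r)$. Moreover $u\geq U(x,r)$ on $\overline{B_r(x)}$. Applying this along curves from $x$ to the pole gives
\begin{equation}\label{depth}
\int_0^\infty\rho(x,r)\,\frac{dr}r\leq\diam(\Sp^3,g).
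\end{equation}
For $p>2$, the $L^p$ norm of $|\cdot-y|^{-1}$ on a sphere at distance $a$ from $y$ is at most $C_pa^{2/p-1}$, which is integrable at $a=0$. So Minkowski's inequality gives, for all $1\leq p<\infty$,
\begin{equation}\label{spheres}
\fint_{r/2}^r\Big(\fint_{\de B_t(x)}u^p\Big)^{1/p}dt\leq C_p\,U(x,r).
\end{equation}
The same holds for parallel plane sections of $B_r(x)$, with $r^{-2}\int$ as the inner average. For $p=1$ it holds on each section.

To \emph{normalize} a ball is to translate, dilate and multiply $u$ by a constant so that the ball is $B_1=B_1(0)$ and $U(0,1)=1$. Statements about $B_1$ will be applied to other balls in this way.

We call $B_t(x)$ \emph{heavy} if $\theta(x,t)\geq\frac18$. The mass outside $B_{15t}(x)$ contributes at most $\frac1{16}$ to $\theta$, so a heavy ball satisfies
\begin{equation}\label{heavy}
\mu(B_{15t}(x))\geq\tfrac1{16}\,t\,U(x,t).
\end{equation}
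If no ball with center $x$ and radius in $(t,s)$ is heavy, then $U(x,t)\leq(s/t)^{1/8}U(x,s)$.

An \emph{$s$-cover} of a set $Y$ is a countable family of balls $B_i$ such that every heavy ball with center in $Y$ and radius at most $s$ is contained in some $B_i$. We denote the radius of $B_i$ by $r_i$.

\begin{lma}\label{slow}
Let $B_1$ be normalized and $s\leq10^{-3}$. The set $\{x\in B_2:U(x,s)\leq2s^{-1/8}\}$ has an $s$-cover with $r_i\leq75s$ and $\sum\rho(B_i)^2r_i^{-1/8}\leq Cs^{1/2}$.
\end{lma}

\begin{proof}
For $x$ in this set let $t\leq s$ be the largest heavy radius, if there is one. Then $U(x,t)\leq2t^{-1/8}$, and \eqref{heavy} gives $\rho(x,t)^2\leq Ct^{5/8}\mu(B_{15t}(x))$. Apply Vitali's covering lemma to the balls $B_{15t}(x)$ and use $\mu(B_3)\leq4$.
\end{proof}

For a dyadic cube $Q$ with center $x_Q$ and side $r_Q$, put $\rho_Q=\rho(x_Q,r_Q)$. For a ball $B$ of radius $r$, let $\mathcal Q(B)$ be the set of dyadic cubes $Q$ for which there is a heavy ball $B_t(x)$ with $x\in Q\cap B$, $t\leq r$ and $r_Q\leq t<2r_Q$. The next lemma is a variant of Wolff's inequality \cite{HW}.

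\begin{lma}\label{wolff}
For $t_0\leq r$,
\[
\int_B\big(u^6-U(x,t_0)^6\big)dx\leq C\rho(B)^3\Big(\frac{t_0}r\Big)^{3/8}+C\sum_{Q\in\mathcal Q(B)}\rho_Q^3\min\Big\{1,\frac{t_0}{r_Q}\Big\}^{3/8}.
\]
\end{lma}

\begin{proof}
The left side equals $6\int_B\int_0^{t_0}U^6\theta\,t^{-1}dt\,dx$. Assign $(x,t)$ to the cube of $\mathcal Q(B)$ given by the smallest heavy radius at $x$ in $[t,r]$. For pairs assigned to $Q$ we have $t<2r_Q$ and $U(x,t)\leq C(r_Q/t)^{1/8}U(x_Q,r_Q)$. Also
\[
\int_QU\theta\,dx\leq t\int\!\!\int_Q\frac{dx\,d\mu(y)}{|x-y|^2}\leq Ct\,r_Q^2\,U(x_Q,r_Q).
\]
Integrating in $t$ gives the term of $Q$. The unassigned pairs are treated in the same way, with $B$ in place of $Q$.
\end{proof}

\subsection{Estimates for stable boundaries}
Let $E$ be a bounded open set with smooth boundary and connected exterior. We say that $E$ is \emph{$\delta$-admissible} in a ball $B$ of radius $r$ if the following hold.
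\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(E1)] $P(E)\leq P(F)$ whenever $F\supset E$ and $F\setminus E\Subset B$.
\item[(E2)] $\de E\cap B$ is stationary and stable for $P(F)-\int_F\psi\,dx$, where $\psi$ is smooth and $r|\psi|+r^2|D\psi|\leq u^4$ on $\de E\cap B$.
\item[(E3)] Suppose $F\subset E$, $E\setminus F\subset B_t(x)\subset B$ and $0<s<1$. For every $st$-cover of the $st$-neighborhood of $E\setminus F$ with $r_i\leq t$,
\[
P(E)\leq P(F)+C_1\sum\rho(B_i)^2+\delta s^{-5}\rho(x,t)^2 .
\]
\end{enumerate}
Here $C_1$ is determined by \eqref{spheres} alone; see the proof of Proposition \ref{packing}. Admissibility passes to smaller balls. It also passes to each component of $E$; for (E1) this follows from
\begin{equation}\label{submod}
P(E\cup F)+P(E\cap F)\leq P(E)+P(F).
\end{equation}
A connected admissible set is called a \emph{body}. Its boundary is connected.

\begin{lma}\label{basic}
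Let $E$ be admissible in $B_{4r}(x)$, and let $\Sigma=\de E$.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(a)] $\int_{\Sigma\cap B_{2r}(x)}u^4\leq C\rho(x,r)^2$ and $\cH^2(\Sigma\cap B_{2r}(x))\leq Cr^2$. If $x\in\Sigma$, then $|B_r(x)\setminus E|\geq cr^3$. This uses only {\rm(E1)}.
\item[(b)] If $E$ is a body, then $\int_{\Sigma\cap B_r(x)}|A|^2\leq C$.
\item[(c)] If moreover $x\in\Sigma$ and $\diam E\geq r$, then for $t\leq r$,
\[
\cH^2\big(\Sigma\cap B_{t/2}(x)\setminus B_{t/4}(x)\big)\geq ct^2,\qquad\rho(x,t)\leq C(t/r)^\alpha\rho(x,r),
\]
where $\alpha\in(0,\frac18]$ is an absolute constant.
\end{enumerate}
\end{lma}

\begin{proof}
Normalize $B_r(x)$, so that $u\geq\frac14$ on $B_4$.

(a) Comparison with $E\cup B_t$ gives $\int_{\Sigma\cap B_t}u^4\leq\int_{\de B_t\setminus E}u^4$ for almost every $t<4$. The upper bounds follow from \eqref{spheres}. If $0\in\Sigma$, put $m(t)=|B_t\setminus E|>0$ and $a(t)=\|u\|_{L^{24}(\de B_t)}$. The isoperimetric and H\"older inequalities give $m^{2/3}\leq Ca^4(m')^{5/6}$, that is, $(m^{1/5})'\geq ca^{-24/5}$. By Jensen's inequality and \eqref{spheres}, $m(1)\geq c$.

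(b) Let $f=4\log u$ and let $\nu$ be the outer normal. Condition (E2) says that $H+f_\nu=\psi e^{-f}$ and
\[
\int_\Sigma\Big(|\nabla\varphi|^2+\big(f_{\nu\nu}-|A|^2-\de_\nu(\psi e^{-f})\big)\varphi^2\Big)e^f\geq0 .
\]
Here $f_\nu=-H+O(1)$ and $\de_\nu(\psi e^{-f})=O(1+|H|)$. From $\Delta u\leq0$ we obtain
\[
f_{\nu\nu}\leq-\Delta_\Sigma f-\tfrac14|\nabla f|^2+\tfrac34H^2+C(1+|H|).
\]
Take $\varphi=e^{-f/2}\eta$ and use $H^2=|A|^2+2K_\Sigma$. The terms in $|\nabla f|^2$ cancel, and
\begin{equation}\label{stab}
\frac14\int_\Sigma|A|^2\eta^2\leq\int_\Sigma\Big(|\nabla\eta|^2+\frac12\nabla\eta^2\cdot\nabla f+\frac32K_\Sigma\eta^2+C(1+|A|)\eta^2\Big).
\end{equation}
Let $\eta$ be radial, non-increasing, equal to $1$ on $B_1$ and supported in $B_2$. Since $f\geq-C$, part (a) bounds $f$ in $L^2(\Sigma\cap B_2)$. Hence
\[
\Big|\int\nabla\eta^2\cdot\nabla f\Big|=\Big|\int f\,\Delta_\Sigma\eta^2\Big|\leq C+C\|\eta A\|_{L^2}.
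\]
For almost every $t$, the curves $\Sigma\cap\de B_t$ are smooth, with curvature $|\vec k|\leq(|A|+t^{-1})/|\nabla|x||$ in $\RR^3$. Since $\Sigma$ is connected, $\chi(\Sigma\cap B_t)$ exceeds the number of these curves by at most $2$. The theorems of Gauss--Bonnet and Fenchel give $\int_{\Sigma\cap B_t}K_\Sigma\leq4\pi+2\int_{\Sigma\cap\de B_t}|\vec k|$. Multiply by $-(\eta^2)'(t)$ and apply the coarea formula. This yields $\int K_\Sigma\eta^2\leq C+C\|\eta A\|_{L^2}$, and (b) follows from \eqref{stab}.

(c) The monotonicity formula of Simon \cite[Section 1]{Simon} gives, for $y\in\Sigma$,
\begin{equation}\label{mono}
1+\int_{\Sigma\cap B_a(y)}\frac{|(x-y)^\perp|^2}{|x-y|^4}\leq\frac C{a^2}\cH^2(\Sigma\cap B_a(y))+C\int_{\Sigma\cap B_a(y)}H^2 .
\end{equation}
The surface $\Sigma$ crosses the annulus. So for every $m$ the annulus contains $m$ disjoint balls of radius $t/(16m)$ centered on $\Sigma$. For a large absolute $m$, the last term of \eqref{mono} is at most $\frac12$ on one of them. This proves the area bound. Together with (a), it shows that $b(t)=\int_{\Sigma\cap B_t}u^4$ is comparable to $\rho(0,t)^2$ and satisfies $b(t/4)\leq(1-c)b(t)$.
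\end{proof}

A stable boundary can enter only a bounded number of wells. We use this in the following form.

\begin{lma}\label{fewwells}
Let $B_1$ be normalized, and let $\Omega$ be a body in $B_{20}$ with $\diam\Omega\geq1$. For $s\leq c$, the set of points of $B_2$ within $2s$ of $\de\Omega$ has an $s$-cover with $r_i\leq\frac14$ and $\sum\rho(B_i)^2r_i^{-\alpha}\leq Cs^{\alpha/32}$.
\end{lma}

\begin{proof}
Choose a maximal $2s^{1/32}$-separated set $p_1,\dots,p_m$ among the points $p\in\de\Omega\cap B_3$ with $U(p,s)\geq\frac12s^{-1/8}$. The balls $B_{3s^{1/32}}(p_j)$ and those of Lemma \ref{slow} form an $s$-cover. By Lemma \ref{basic}(c), it suffices to show $m\leq C$.

Let $\ell=\log(1/s)$. Fix a smooth non-decreasing function $\xi$ which is $0$ on $(-\infty,-2]$, is $1$ on $[-\frac1{32},\infty)$, and has $\xi'>0$ in between. Put $\eta_j=\xi(\ell^{-1}\log|x-p_j|)$. Apply \eqref{stab} to $\eta_0\prod\eta_j$, where $\eta_0$ is a cutoff between $B_4$ and $B_5$. By Lemma \ref{basic},
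\begin{equation}\label{sumwells}
-\sum_{j=1}^m\int_{\de\Omega}\nabla\eta_j^2\cdot\nabla f\leq C+Cm/\ell .
\end{equation}
Fix $j$, move $p_j$ to the origin and write $t=|x|$. Split $f=\bar f+f_0$ with $\bar f=4\log U(0,t)$. Since $U(0,s^{1/16})\leq Cs^{-1/16}$, we have $\int_s^{s^{1/16}}\theta\,dt/t\geq\ell/16-C$. By \eqref{mono} and the area bound in annuli,
\[
-\int\nabla\eta_j^2\cdot\nabla\bar f=\frac4\ell\int(\xi^2)'\,\frac\theta{t^2}\Big(1-\frac{|x^\perp|^2}{t^2}\Big)\geq c-\frac C\ell .
\]
Next, $f_0\geq0$, and $\int e^{f_0}t^{-2}\leq C$ on each dyadic annulus by Lemma \ref{basic}(a). Hence $\int(1+f_0^2)t^{-2}\leq C\ell$ on the support of $\nabla\eta_j$. Moreover
\[
|\Delta_\Sigma\eta_j^2|\leq\frac C{\ell^2t^2}+\frac C{\ell t}\Big(\frac{|x^\perp|}{t^2}+|H|\Big).
\]
The Cauchy--Schwarz inequality gives $|\int\nabla\eta_j^2\cdot\nabla f_0|\leq C\ell^{-1/2}$. Thus \eqref{sumwells} becomes $m(c-C\ell^{-1/2})\leq C$.
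\end{proof}

\begin{lma}\label{thick}
There is $\delta_0>0$ with the following property. If $\Omega$ is a $\delta_0$-admissible body in $B_{20r}(x)$, $x\in\de\Omega$ and $\diam\Omega\geq r$, then $|\Omega\cap B_r(x)|\geq cr^3$.
\end{lma}

\begin{proof}
Normalize, and suppose $|\Omega\cap B_1|\leq s^3$. Then $\Omega\cap B_{1/2}$ lies within $s$ of $\de\Omega$. By \eqref{spheres} with $p=8$, some $t\in(\frac14,\frac12)$ has $\int_{\Omega\cap\de B_t}u^4\leq Cs^{3/2}$. Apply (E3) to $F=\Omega\setminus B_t$. Lemmas \ref{basic}(c) and \ref{fewwells} give
\[
c\leq Cs^{3/2}+Cs^{\alpha/32}+\delta_0s^{-5}.
\]
This is false if first $s$ and then $\delta_0$ are small.
\end{proof}

From now on we assume $\delta\leq\delta_0$.

\subsection{Flat scales}
Let $\Omega$ be a body in $B_{20}$ with $\diam\Omega\geq1$. A dyadic number $t$ is an \emph{$\ve$-flat scale} of $\Omega$ if $t\leq\ve$ and
\[
\int_{\de\Omega\cap B_{t/\ve}(y)}|A|\leq\ve t\qquad\text{for all }y\in B_2 .
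\]
Suppose this integral bound fails for some $t\leq\ve$. By Lemma \ref{basic}, half of $\ve t$ then comes from the set where $c(\ve)\leq t|A|\leq C(\ve)$, so $\int|A|^2\geq c(\ve)$ on that set. As $t$ varies, these sets have bounded overlap. Therefore \emph{all but $b(\ve)$ of the dyadic numbers $t\leq1$ are $\ve$-flat scales.}

\begin{lma}\label{flat}
There is an absolute constant $C_0$ such that for each $\sigma\in(0,1)$ there is $\ve>0$ with the following property. Let $t$ be an $\ve$-flat scale of $\Omega$, and let $y\in\de\Omega\cap B_2$.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(a)] There is a half-space with $y$ on its boundary plane which agrees with $\Omega$ in $B_{100t}(y)$, outside the $\sigma t$-neighborhood of that plane.
\item[(b)] Let $t$ also be an $\ve$-flat scale of a body $\Omega'$, where $\Omega,\Omega'$ are nested or disjoint. If some point of $\de\Omega'\cap B_{10t}(y)$ has distance at least $\sigma t$ from $\de\Omega$, then $U(y,\sigma t)\leq C_0U(y,t)$.
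\end{enumerate}
\end{lma}

\begin{proof}
Take counterexamples with $\ve_j\to0$ and normalize $B_t(y)$. We obtain functions $u_j$ and bodies $\Omega_j$ whose boundaries $\Sigma_j$ satisfy $\int_{\Sigma_j\cap B}|A|\to0$ for every ball $B$. By Lemmas \ref{basic} and \ref{thick}, we may assume that $\Omega_j\to\Omega_\infty$ in $L^1_{\rm loc}$ and that $\Sigma_j\to S=\de\Omega_\infty$ locally in the Hausdorff sense. Both sides of $S$ have volume at least $cr^3$ in every ball of radius $r$ centered on $S$, and $\cH^2(S\cap B_r)\leq Cr^2$.

\medskip\noindent{\bf Step 1.} $\Omega_\infty$ is a half-space. This gives (a).\medskip

Push the area measure of $\Sigma_j$ forward by $x\mapsto(x,\nu_j(x))$, and let $V$ be a limit on $\RR^3\times\Sp^2$. For a test function $\Phi$ and a vector $e$, the divergence theorem on $\Sigma_j$ for $\Phi(x,\nu_j)e$ gives in the limit
\[
\int D_x\Phi\cdot\big(e-(e\cdot\nu)\nu\big)\,dV=0 .
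\]
So $V$ is invariant under translations of $x$ orthogonal to $\nu$, and $S$ is a union of planes. By the area bound there are finitely many.

Suppose two of them meet in a line, and slice orthogonally to it. By the coarea formula, a suitable slice of a subsequence consists, in a large disc, of disjoint embedded arcs of bounded total length whose total curvature tends to zero. We may also assume that the slices of $\Omega_j$ converge in $L^1$. The arcs converge to chords which do not cross, and these chords must cover two crossing segments. This is impossible, so the planes are parallel.

By the density bounds, the regions between the planes lie alternately inside and outside $\Omega_\infty$, and exactly one of the two outer regions lies inside. If there is more than one plane, some slab $Z$ has its two faces inside $\Omega_\infty$ and contains a plane of $S$. Compare $\Omega_j$ with $\Omega_j\cup(Z\cap B_a)$, where $a\in(r/2,r)$ is chosen by \eqref{spheres} with $p=8$. For large $j$,
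\[
cr^2U_j(0,r)^4\leq\int_{Z\cap\de B_a}u_j^4\leq C(Z)\,r^{3/2}U_j(0,r)^4 ,
\]
which is false for large $r$.

\medskip\noindent{\bf Step 2.} Proof of (b).\medskip

The two limiting half-spaces are nested or disjoint, and have different boundaries. So these boundaries enclose a slab, say $Z=\{0<x_3<a\}$. One of $\Omega_j\setminus\Omega_j'$, $\Omega_j'\setminus\Omega_j$ and $\RR^3\setminus(\Omega_j\cup\Omega_j')$ converges to $Z$; call it $W_j$.

The functions $w_j=\log u_j$ satisfy $|Dw_j|^2\leq-\Delta w_j$. They are bounded in $W^{1,2}_{\rm loc}$, so a subsequence converges weakly and almost everywhere to some $w$. Integration by parts gives, for $\zeta\in C_c^\infty$,
\[
\int_{W_j}\zeta^2|Dw_j|^2\leq4\int_{W_j}|D\zeta|^2+2\int_{\Sigma_j}\zeta^2|\de_\nu w_j|+2\int_{\Sigma_j'}\zeta^2|\de_\nu w_j| .
\]
The boundary terms tend to zero, because $4\de_\nu w_j=\psi_ju_j^{-4}-H_j$ and $|\psi_j|u_j^{-4}\leq\ve_j$. Hence $\int_Z\zeta^2|Dw|^2\leq4\int_Z|D\zeta|^2$. Logarithmic cutoffs in $(x_1,x_2)$ show that $e^w$ is a constant $c_\infty$ on $Z$. The estimate on plane sections and Fatou's lemma give $c_\infty\leq C$, independently of $a$. Since $U_j(0,\sigma)\leq u_j$ on $Z\cap B_\sigma$, we get $\limsup U_j(0,\sigma)\leq C$. This is a contradiction if $C_0=2C$.
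\end{proof}

The next lemma says that a body cannot split during a small change of volume.

\begin{lma}\label{pinch}
Let $E\supset E'$ be admissible in $B_{20}$.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(a)] At most one component of $E$ of diameter at least $1$ meets $B_c$.
\item[(b)] For each $\kappa>0$ there is $\tau>0$ such that the following holds. Suppose $|(E\setminus E')\cap B_{20}|\leq\tau$, and let $\Omega'\ni0$ be a component of $E'$ of diameter $1$. Then the component $\Omega\supset\Omega'$ of $E$ lies within $\kappa$ of $\Omega'$.
\end{enumerate}
\end{lma}

\begin{proof}
(a) Fix a small absolute $\sigma$ and the corresponding $\ve$. Two such components have a common flat scale $t\geq2^{-2b(\ve)}$. If both meet $B_{\sigma t}$, then so do their boundaries, and by Lemma \ref{flat}(a) each fills nearly half of $B_{2t}$. Thus $|B_{2t}\setminus E|\leq C\sigma t^3$, contrary to Lemma \ref{basic}(a).

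(b) We may assume $\kappa$ is small. Take $\sigma=\frac1{100}$ and a flat scale $t$ of $\Omega$ with $c\kappa\leq t\leq\kappa/10$. Let $G_a$ be the set of points of $\Omega\cap B_{3/2}$ at distance at least $a$ from $\de\Omega$. By Lemma \ref{basic}(a), $\de E'$ misses $G_{t/2}$ if $\tau$ is small.

By Lemma \ref{flat}(a), each point of $\Omega\cap B_{5/4}$ is within $3t$ of $G_t$, and any two points of $G_t$ at distance at most $7t$ are joined by a segment in $G_{t/2}$. Moreover $\Omega'$ meets $G_t$, since $|\Omega'|\geq c$ while the $t$-neighborhood of $\de\Omega$ has volume at most $Ct$ in $B_2$. Hence a path in $\Omega\cap B_{5/4}$ starting in $\Omega'\cap G_t$ is followed, within distance $3t$, by a chain of points of $\Omega'$. Such a path never reaches distance $\kappa$ from $\Omega'$.
\end{proof}

We now extend Lemma \ref{fewwells} from one boundary to a whole family.

\begin{lma}\label{family}
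Let $B_1$ be normalized. Consider a family of bodies in $B_{20}$ of diameter at least $1$, any two of which are nested or disjoint. Let $Y$ be the set of points of $B_1$ within $s$ of one of their boundaries. For $s\leq c$, the set $Y$ has an $s$-cover with $r_i\leq Cs$ and $\sum\rho(B_i)^2r_i^{-\alpha/2}\leq Cs^{\alpha/4}$.
\end{lma}

\begin{proof}
Fix a small absolute $\sigma$, and the corresponding $\ve$ and $b$. Choose a body for each point of $Y$, and sort the points by the set $J$ of its non-flat dyadic scales in $[s,1]$. This divides $Y$ into at most $(2+\log_2s^{-1})^b$ classes $Y_J$.

Give a ball $B=B_t(x)$ the weight $\rho(B)^2t^{-\alpha}$. Let $t\in[s/\sigma,1]$ be dyadic. Trivially, $Y_J\cap B$ has a $\sigma t$-cover by balls of dyadic radii at most $t/2$, whose total weight is at most $C$ times that of $B$. We claim that for $t\notin J$ we can replace $C$ by $1$.

If $U(p,\sigma t)\leq2\sigma^{-1/8}U(x,t)$ for all $p\in Y_J\cap B$, this follows from Lemma \ref{slow}. Otherwise take a point $p$ where this fails, its body $\Omega$, and $y\in\de\Omega$ within $s$ of $p$. Then $U(y,\sigma t)>C_0U(y,t)$. By Lemma \ref{flat}(b), all of $Y_J\cap B$ lies within $2\sigma t$ of $\de\Omega$, and Lemma \ref{fewwells} applies. In both cases the factor is at most $C\sigma^{\alpha/32}\leq1$.

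Start from $B_1$ and repeat this step until all radii are less than $s/\sigma$. Each descending chain of balls meets each scale in $J$ at most once. So we obtain an $s$-cover of $Y_J$ of total weight at most $C^b$. For this cover, $\sum\rho(B_i)^2r_i^{-\alpha/2}\leq C^b(s/\sigma)^{\alpha/2}$. Now sum over $J$.
\end{proof}

\subsection{Sweeping by stable boundaries}
A ball $B$ is \emph{$(\delta,\tau)$-swept} if there are sets $E_0\supset\dots\supset E_m$, $\delta$-admissible in $B$, such that $B\setminus E_0$, $B\cap E_m$ and each $B\cap(E_{i-1}\setminus E_i)$ have volume at most $\tau|B|$.

Given constants $c_0,\sigma_0,s_0$, we call a ball \emph{good} if, after it is normalized, one of the following holds.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(D)] $\rho(y,\sigma_0)\leq10^{-4}c_0$ on $B_1$, and $B_1$ has an $s_0$-cover with $r_i\leq\frac12$ and $\sum\rho(B_i)^2r_i^{-\alpha/2}\leq\frac12$.
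\item[(N)] There is $z\in B_3$ with $\rho(z,\sigma_0)\geq c_0$, and $\rho(y,\sigma_0)\leq10^{-4}c_0$ on $B_1\setminus B_{1/20}(z)$.
\end{enumerate}
Thus in a good ball either the wells decay, or there is a single neck.

\begin{prop}\label{swept}
There are absolute constants $\Gamma,c_0,\sigma_0,s_0,\delta,\tau$ such that $B_r(x)$ is good whenever $B_{\Gamma r}(x)$ is $(\delta,\tau)$-swept.
\end{prop}

\begin{proof}
Normalize $B_r(x)$. Fix $L\geq10$ so large that, by Lemma \ref{pinch}(a), at most one component of each $E_i$ with diameter at least $L$ meets $B_2$. Put $\Gamma=100L$. The remaining constants are chosen in the order listed, each small in terms of those before it.

Put $s_1=cs_0$, and call a component of some $E_i$ \emph{visible} if its diameter is at least $s_1$. The volume of a component is at most its diameter times its boundary area. So the invisible components of $E_i$ which meet a ball of radius $a\in[s_0,3L]$ centered in $B_{3L}$ have total volume at most $Cs_1a^2$. For $y\in B_1$, some $E_i$ fills between one third and two thirds of $B_{s_0}(y)$. Hence $B_{s_0}(y)$ meets the boundary of a visible component. If that component has diameter at least $\frac1{100}$, Lemma \ref{basic}(c) gives
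\begin{equation}\label{decay}
\rho(y,\sigma_0)\leq C\sigma_0^\alpha\leq10^{-4}c_0 .
\end{equation}
Call a visible component \emph{small} if it meets $B_2$ and has diameter less than $\frac1{100}$. If there is none, then \eqref{decay} and Lemma \ref{family}, applied in balls of radius $\frac1{100}$, give (D).

Suppose there is a small component. The \emph{parent} of a component of $E_i$ is the component of $E_{i-1}$ containing it. Consider a visible component of diameter at most $L$ which meets $B_{3L}$. It has a parent, because $\de E_0$ misses $B_{\Gamma/2}$ by Lemma \ref{basic}(a). By Lemma \ref{pinch}, for small $\tau$ the parent lies within $s_1$ of it and has no other visible child.

So each small component has a first ancestor $\Omega^*$ of diameter greater than $L$, and $\Omega^*\subset B_{2L}$. The visible descendants of $\Omega^*$ form a single nested chain, whose diameters drop by at most $2s_1$ at each step. A member of diameter at least $\sigma_0/4$ has volume at least $c\sigma_0^3$ by Lemma \ref{thick}, so it has a visible child. Therefore the chain contains a member $\Omega_*$ with diameter in $[\sigma_0/4,\sigma_0/2]$.

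Given two small components, consider the earlier of their two ancestors $\Omega^*$. By the choice of $L$ it is an ancestor of both, so the two are nested. Use the chain of the largest small component, and take $z\in\Omega_*$. Then $z\in B_3$ and all small components lie in $B_{1/50}(z)$. Thus \eqref{decay} holds on $B_1\setminus B_{1/20}(z)$.

It remains to bound $\rho(z,\sigma_0)$ from below. By \eqref{spheres} and Lemma \ref{basic}(a), there is $t\in(2\sigma_0,4\sigma_0)$ such that $F=\Omega^*\cap B_t(z)$ has $P(F)\leq C\rho(z,\sigma_0)^2$. Every point of the $s_0$-neighborhood of $\Omega^*\setminus F$ is within $s_0$ of the boundary of a member of the chain between $\Omega^*$ and $\Omega_*$. Apply Lemma \ref{family} in balls of radius $\sigma_0/4$, and then (E3). We obtain
\[
c\leq P(\Omega^*)\leq C\rho(z,\sigma_0)^2+C(\sigma_0)s_0^{\alpha/4}+C\delta s_0^{-5},
\]
where the first inequality is Lemma \ref{basic}(c). Hence $\rho(z,\sigma_0)\geq c_0$, with $c_0$ independent of $\sigma_0$. This is (N).
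\end{proof}

A dyadic cube $Q$ is \emph{bad} if some ball $B_r(x)$ with $x\in Q$ and $r_Q\leq r<2r_Q$ is not good. If a normalized ball contains no center of a heavy ball with radius in $[s_0,1]$, then $U(y,t)\leq2t^{-1/8}$ for those radii, and (D) holds by Lemma \ref{slow}. So each bad cube has an \emph{associated heavy ball}, with center within $4r_Q$ of $x_Q$ and radius in $[s_0r_Q,2r_Q]$. Put $B_Q=B_{4\Gamma r_Q}(x_Q)$. The MinA condition enters through the next proposition.

\begin{prop}\label{packing}
Let $F_0\subset B_{1/20}$ be a ball with $P(F_0)<\min\{\MinA(\Sp^3,g),\,c\rho(0,1)^2\}$. Then
\[
\sum_{Q\text{ bad},\ 2B_Q\subset F_0}\rho_Q^2\leq CP(F_0).
\]
Moreover $\rho_Q^2\leq CP(F_0)$ for every dyadic cube with $2B_Q\subset F_0$.
\end{prop}

\begin{proof}
Fix a smooth $\chi\geq0$ supported in $(-1,1)^3$ whose integer translates sum to $1$. We will choose $k$ large and then $\delta'$ small, both absolute. Put $\ell_Q=2^{-k}r_Q$. The \emph{bumps} of $Q$ are those functions
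\[
\delta'r_Q^{-1}U(x_Q,r_Q)^4\,\chi(x/\ell_Q-j),\qquad j\in\mathbb Z^3,
\]
whose support meets $B_Q$. Each has integral $a_Q=\delta'2^{-3k}\rho_Q^2$.

For a finite set $S$ of bumps supported in $F_0$, let $\psi_S$ be their sum and put
\[
e(S)=\min_{F\subset\overline B_1}\Big(P(F)+\int_{\RR^3\setminus F}\psi_S\,dx\Big)\leq P(F_0).
\]
By \eqref{submod} there is a largest minimizer $E_S$, and it decreases when $S$ does.

The set $E_S$ misses the shell $\{\frac12<|x|<\frac34\}$. Otherwise the proof of Lemma \ref{basic}(a), applied to its complement, would give $|E_S|\geq c$, and so $P(E_S)\geq c\rho(0,1)^2$ by the isoperimetric inequality. By minimality, $E_S\subset\overline B_{1/2}$. Thus $\de E_S$ is smooth, closed and embedded, with $g$-mean curvature $\psi_Su^{-6}$. Since $\psi_S\geq0$, it satisfies (E1) in $B_1$, and its exterior is connected. As $P(E_S)<\MinA$,
\begin{equation}\label{touch}
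\text{either }E_S=\emptyset,\text{ or some bump in $S$ is positive at a point of }\de E_S .
\end{equation}

\medskip\noindent{\bf Step 1.} Removing the bumps.\medskip

Suppose a finite family $\mathcal F$ of bad cubes with $2B_Q\subset F_0$ has $\sum a_Q>P(F_0)$, and let $S$ consist of all their bumps. Then
\begin{equation}\label{inv}
e(S)<\sum_{Q\in\mathcal F}a_Q .
\end{equation}
We apply the following two moves for as long as possible.
\begin{enumerate}
\item[(1)] Delete a non-empty subfamily of $\mathcal F$, together with its bumps, if \eqref{inv} remains true.
\item[(2)] If (1) is not possible, consider the bumps which are positive somewhere on $\de E_S$, and delete one whose cube is smallest.
\end{enumerate}
Both moves preserve \eqref{inv}, so $\mathcal F$ never becomes empty.

For $\mathcal G\subset\mathcal F$, let $S_{\mathcal G}$ be the set of remaining bumps of the cubes in $\mathcal G$. Whenever (1) is not possible,
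\begin{equation}\label{stuck}
e(S_{\mathcal G})\geq\sum_{Q\in\mathcal G}a_Q>e(S)-\sum_{Q\in\mathcal F\setminus\mathcal G}a_Q\qquad\text{for all }\mathcal G\subsetneq\mathcal F .
\end{equation}
Taking $\mathcal G=\mathcal F\setminus\{Q\}$ and testing with $E_S$ gives
\begin{equation}\label{nojump}
\int_{\RR^3\setminus E_S}\psi_{S_{\{Q\}}}<a_Q .
\end{equation}
When the process stops, $E_S=\emptyset$ by \eqref{touch}, and then $S=\emptyset$ by \eqref{nojump}. Fix a surviving cube $Q$. All its bumps were deleted by move (2). Let $E_0\supset\dots\supset E_m$ be the minimizers just before these deletions.

\medskip\noindent{\bf Step 2.} The volumes change slowly.\medskip

Let $\phi_i\in[0,1]$ be the sum of the translates of $\chi$ belonging to the bumps of $Q$ which remain at the time of $E_i$. By \eqref{nojump}, $\int_{\RR^3\setminus E_i}\phi_i\leq\ell_Q^3$.

The support of a deleted bump meets the boundary of an earlier, larger set. By Lemma \ref{basic}(a), the complement of $E_i$ therefore fills a definite part of the concentric ball $B'$ of radius $4\ell_Q$. The relative isoperimetric inequality gives $|E_i\cap B'|\leq C\ell_Q\cH^2(\de E_i\cap B')$. Summing over the deleted bumps, we find
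\[
\|1_{E_i}-\phi_i\|_{L^1(B_Q)}\leq C2^{-k}|B_Q| .
\]
On $B_Q$ the functions $\phi_i$ decrease from $1$ to a single bump, one bump at a time. So for large $k$, the volume conditions for $B_Q$ to be $(\delta,\tau/64)$-swept hold.

\medskip\noindent{\bf Step 3.} Each $E=E_i$ is $\delta$-admissible in $B_Q$.\medskip

Bumps of cubes smaller than $Q$ vanish on $\de E$, and so do their gradients. Summing over the other cubes gives $r_Q|\psi_S|+r_Q^2|D\psi_S|\leq C2^k\delta'u^4$ on $\de E$. This proves (E2) for small $\delta'$.

Let $F$, $B_t(x)$, $s$ and $\{B_j\}$ be as in (E3). Let $\mathcal F'$ consist of the cubes $Q'\in\mathcal F$ such that $r_{Q'}\leq st/(20\Gamma)$ and $2B_{Q'}$ meets $E\setminus F$. Then $Q\notin\mathcal F'$. Use \eqref{stuck} with $\mathcal G=\mathcal F\setminus\mathcal F'$, or minimality if $\mathcal F'=\emptyset$, and test with $F$:
\[
P(E)\leq P(F)+\int_{E\setminus F}\psi_{S_{\mathcal G}}+\sum_{Q'\in\mathcal F'}a_{Q'} .
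\]
The integral is at most $C\delta's^{-5}\rho(x,t)^2$.

The heavy ball associated with each $Q'\in\mathcal F'$ lies in some $B_j$. Among the cubes so assigned to $B_j$, those with $r_{Q'}\leq r_j/(20\Gamma)$ form a proper subfamily of $\mathcal F$ whose bumps lie in $2B_j$. Test the first inequality of \eqref{stuck} with a ball between $2B_j$ and $4B_j$. This bounds their total $\sum a_{Q'}$ by $C'\rho(B_j)^2$, where $C'$ comes from \eqref{spheres} alone. The other cubes satisfy $r_j/(20\Gamma)<r_{Q'}\leq r_j/s_0$. Their number is bounded, and for small $\delta'$ they contribute at most $\rho(B_j)^2$. This proves (E3) with $C_1=C'+1$.

\medskip

By Proposition \ref{swept}, $Q$ is not bad. This contradiction proves the first assertion. For the second, suppose $a_Q>P(F_0)$ and run Steps 1 and 2 with $\mathcal F=\{Q\}$. Some $E_i$ nearly bisects $B_Q$, so $c\rho_Q^2\leq P(E_i)\leq P(F_0)$.
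\end{proof}

\subsection{Uniform integrability}

\begin{proof}[Proof of Proposition \ref{UI}]
Let $|x|\leq\frac1{100}$ and let $\eta$ be small. By \eqref{depth}, some $t\in[\frac1{100}e^{-\Lambda/\eta},\frac1{100}]$ has $\rho(x,t)\leq\eta$. Choose $F_0$ by \eqref{spheres} and apply Proposition \ref{packing}. It follows that
\begin{equation}\label{smallrho}
\sup\{\rho(x,t):|x|\leq\tfrac1{100},\ t\leq r\}\to0\quad\text{as }r\to0,
\end{equation}
at a rate depending only on $\Lambda$. Hence there is $r_0(\Lambda)$ such that Proposition \ref{packing} applies around every ball $B\subset B_{r_0}$, and gives
\begin{equation}\label{carleson}
\sum_{Q\text{ bad},\ Q\subset100B}\rho_Q^2\leq C\rho(B)^2,\qquad\rho(B')\leq C\rho(B)\ \text{ for }B'\subset100B .
\end{equation}
We take $r_1$ dyadic and a small absolute multiple of $r_0$, so that all balls below lie in $B_{r_0}$. In Steps 1 and 2, $B$ is a ball of dyadic radius $r$.

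\medskip\noindent{\bf Step 1.} There are finitely many pairs $(y_a,r_a)$ with $\sum\rho(y_a,r_a)^2\leq C\rho(B)^2$ and the following property. If $x\in3B$, $t\leq r$ and $B_t(x)$ fails (D), then $t\leq2r_a$ and $|x-y_a|\leq Ct$ for some $a$.\medskip

The pairs $(x_Q,r_Q)$ of bad cubes account for the balls which are not good. For the others put
\[
N_j=\{z:\rho(z,\sigma_02^{-j})\geq\tfrac1{64}c_0\,\rho(z,2^{-j})\}.
\]
If $B_t(x)$ satisfies (N), then its point $z$ lies in $N_j$ whenever $t\leq2^{-j}\leq2t$. Since $u$ is smooth, $100B$ meets only finitely many $N_j$ and contains only finitely many bad cubes.

Let $z_j\in N_j$, and suppose $B_{2^{-j}}(z_j)$ is good. Then it satisfies (N), with a point $z_{j-1}\in N_{j-1}$, and every point of $N_j$ in this ball is within $2^{-j}/20$ of $z_{j-1}$. Continue this chain upwards to the first index $j_0$ at which $2^{-j_0}=r$ or the ball is not good.

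Group the chains by $j_0$ and by the dyadic cube of side $2^{-j_0-3}$ containing $z_{j_0}$. Two chains in one group satisfy $|z_j-z_j'|\leq2^{-j}/4$ wherever both are defined. Indeed, this bound at $j-1$ gives $z_j'\in B_{2^{-j}}(z_j)$, and then $|z_j-z_j'|\leq2^{-j}/10$. For each group let $r_a=2^{-j_0}$, and let $y_a$ be the starting point of a longest chain. There are boundedly many groups for each bad cube, and boundedly many with $r_a=r$. So \eqref{carleson} proves Step 1. Note also that at most $C(r/t)^3$ pairs have $r_a\geq t$.

\medskip\noindent{\bf Step 2.} $\sum_{Q\in\mathcal Q(B)}\rho_Q^3\leq C\Lambda\rho(B)^2$.\medskip

From a ball $B'$ of radius $r'$ grow a tree: the children of a ball satisfying (D) are the members of its cover, and other balls have no children. Over the whole tree,
\begin{equation}\label{tree}
\sum\rho(B_i)^2(r'/r_i)^{\alpha/2}\leq2\rho(B')^2,\qquad\text{so}\qquad\sum\rho(B_i)^3\leq C\rho(B')^3 .
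\end{equation}
A \emph{grid ball} has a dyadic radius $t$ and its center in $\frac t4\mathbb Z^3$.

Let $B^\sharp$ be a heavy ball centered in $B$, with radius $t^\sharp\leq r$. Starting from $B$, descend as follows while the current radius $t$ is at least $t^\sharp/s_0$. If the current ball satisfies (D), pass to a child containing $B^\sharp$. If not, pass to a grid ball containing $B^\sharp$ with radius in $(t/4,t/2]$. The final ball is comparable to $B^\sharp$. It belongs to the tree of $B$, or by Step 1 to the tree of a grid ball with radius $t'\leq r_a$ and center within $Ct'$ of some $y_a$. Therefore \eqref{tree}, \eqref{carleson} and \eqref{depth} give
\[
\sum_{Q\in\mathcal Q(B)}\rho_Q^3\leq C\rho(B)^3+C\sum_a\sum_{2^{-j}\leq r_a}\rho(y_a,2^{-j})^3\leq C\Lambda\rho(B)^2 .
\]

\medskip\noindent{\bf Step 3.} For $B=B_{r_1}(0)$, the cubes with $r_Q\leq t$ contribute $o(1)$ to this sum as $t\to0$, at a rate depending only on $\Lambda$.\medskip

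Fix $\eta>0$. We define dyadic numbers $r_1=t_1>t_1'>t_2>t_2'>\cdots$, depending only on $\eta$ and $\Lambda$. Given $t_m$, use \eqref{smallrho} to choose $t_m'$ so that $\rho^2\leq\eta t_m^3$ on balls of radius $t_m'$. Then use \eqref{tree} to choose $t_{m+1}$ so that, in the trees of all grid balls of radius $t_m'$ meeting $B$, the balls of radius less than $t_{m+1}$ have $\sum\rho(B_i)^2\leq\eta$. By Step 1, for some $m\leq C(\Lambda)/\eta$ the pairs with $t_{m+1}/2\leq r_a\leq t_m$ have $\sum\rho(y_a,r_a)^2\leq\eta$.

Take a heavy ball centered in $B$ of radius at most $s_0t_{m+1}$, and follow it down one of these trees. We reach either a ball of radius less than $t_{m+1}$, or a larger ball which fails (D). In the second case Step 1 shows that the heavy ball lies in $B_{Cr_a}(y_a)$ with $t_{m+1}/2\leq r_a\leq t_m$, or in $B_{Ct_m'}(y_a)$ with $r_a>t_m$. There are at most $Ct_m^{-3}$ balls of the last kind. So $B$ has an $s_0t_{m+1}$-cover with $\sum\rho(B_i)^2\leq C\eta$. Applying Step 2 to each $B_i$ proves Step 3.

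\medskip

By Lemma \ref{wolff}, $\int_B(u^6-U(x,t)^6)\,dx$ is bounded and tends to zero with $t$, uniformly in terms of $\Lambda$. Since $U(x,t)\leq C(\Lambda)/t$ on $B$, the proposition follows.
\end{proof}

\subsection{Non-collapsing}
The last condition in {\bf(B)} will come from the next lemma. The sweepout is modeled on those of Guth \cite{Guth} and Glynn-Adey--Liokumovich \cite{GL}.

\begin{lma}\label{noncollapse}
$\MinA(\Sp^3,g)\leq C\diam(\Sp^3,g)\sup\rho$.
\end{lma}

\begin{proof}
We use the Almgren--Pitts theorem \cite{Pitts,MN} in the following form. Suppose a family of sets joins $\emptyset$ to $\Sp^3$, is continuous in $L^1$, and has no concentration of perimeter at points. Then some closed embedded minimal surface has area at most the supremum of their perimeters.

Put $a=\diam(\Sp^3,g)\sup\rho$. Since $u=O(|x|^{-1})$, there is a cube centered at the origin such that it and all its enlargements have $P\leq a$. Cut it repeatedly into two boxes, each time across the middle third of a longest side. The side ratios stay at most $3$. By the plane version of \eqref{spheres}, the cut of a box of size $t$ containing $x$ can be given $g$-area at most $C\rho(x,t)^2$. The sizes decrease geometrically, so by \eqref{depth} the cuts along any nested chain of boxes have total area at most $Ca$. Stop when every plane section of every box has area at most $a$.

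Fill the final boxes one at a time in lexicographic order, each by a moving plane, and then enlarge the cube to infinity. While the cube is being filled, the boundary lies in the boundary of the cube, the cuts of one chain, and one plane section. So all perimeters are at most $Ca$.
\end{proof}

\section{Compactness on spheres}\label{compact}

We return to $(\Sp^n,h)$ and put $\beta=\frac2{n-2}$. For a potential $v=\int G(\cdot,y)\,d\mu(y)$, let $d_v(x,y)=\inf\int_\gamma v^\beta ds_h$, taken over rectifiable curves from $x$ to $y$.

\begin{lma}\label{average}
If $v(x)<\infty$ and $r\leq1$, then
\[
\fint_{B_r(x)}v^\beta\leq Cv(x)^\beta,\qquad\lim_{r\to0}\fint_{B_r(x)}|v^\beta-v(x)^\beta|=0,\qquad\fint_{B_r(x)}d_v(x,\cdot)\leq Crv(x)^\beta .
\]
In particular $d_v(x,y)\leq C(v(x)^\beta+v(y)^\beta)\,d_h(x,y)$ if $d_h(x,y)\leq\frac12$.
\end{lma}

\begin{proof}
Let $p=\max\{1,\beta\}<\frac n{n-2}$. The $L^p$ average of $G(\cdot,y)$ on $B_r(x)$ is at most $CG(x,y)$. Minkowski's inequality and dominated convergence give the first two assertions. Integration along radial geodesics bounds the third average by $C\int_{B_r(x)}v^\beta d_h(x,\cdot)^{1-n}$, which we sum over dyadic annuli. For the last assertion, average the triangle inequality over $B_r(x)\cap B_r(y)$ with $r=2d_h(x,y)$.
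\end{proof}

We need a version of the estimate of \cite{APS} which allows singular spaces.

\begin{lma}\label{filling}
Let $T_1,T_2$ be integral $n$-cycles in complete separable metric spaces $X_1,X_2$, with $\diam X_1\leq\Lambda$. Let $\Phi:X_1\to X_2$ be $1$-Lipschitz with $\Phi_\#T_1=T_2$. If $d_1(x,y)\leq d_2(\Phi x,\Phi y)+\ve$ on a non-empty Borel set $W\subset X_1$, then the intrinsic flat distance of the two current spaces is at most
\[
(n+1)\big(\ve\,\mathbf M(T_1)+2\Lambda\|T_1\|(X_1\setminus W)\big).
\]
\end{lma}

\begin{proof}
Extend $d_1,d_2$ to $X_1\sqcup X_2$ by $d(x,y)=\ve+\inf_{w\in W}(d_1(x,w)+d_2(\Phi w,y))$. The hypotheses give the triangle inequality. Embed this space isometrically in $\ell^\infty$, and push $[0,1]\times T_1$ forward by the affine homotopy from the inclusion to $\Phi$. The result is an integral current with boundary $T_2-T_1$. By the formula for product currents \cite{AK,Wenger2005}, its mass is at most $(n+1)\int d(x,\Phi x)\,d\|T_1\|$. Finally $d(x,\Phi x)\leq\ve+2d_1(x,W)$.
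\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $u(t)$ and $u$ from Proposition \ref{limitflow}, and assume $u_i\to u$ almost everywhere. Write $d_i$, $d^t$, $d$ for the distances of $u_i$, $u(t)$, $u$. Since $g_i\geq g_i(t)\to g(t)$,
\begin{equation}\label{below}
d^t\leq\liminf_{i\to\infty}d_i\leq\Lambda .
\end{equation}

\begin{claim}\label{space}
As $t\to0$, $d^t$ increases to $d$. The space $(\Sp^n,d)$ is complete and geodesic. Integration over $\Sp^n$ defines an integral cycle $T$ in it, with $\|T\|=u^qdV_h$.
\end{claim}

\begin{proof}
Minimizing $g(t)$-geodesics from $x$ to $y$ have bounded $h$-length, so they subconverge to a curve $\gamma$. For each fixed $t'$, its $g(t')$-length is at most $\lim d^t(x,y)$. By monotone convergence, so is its $g_\infty$-length. Hence $d=\lim d^t$ and the infimum defining $d$ is attained. The distance $d\geq cd_h$ is lower semicontinuous, which implies completeness. The set $\{u<\infty\}$ is dense, since it contains almost every point of each geodesic. By Lemma \ref{average}, $d$ and $d_h$ are bi-Lipschitz equivalent on each set $\{u\leq K\}$.

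A $1$-Lipschitz function on $(\Sp^n,d)$ has the upper gradient $u^\beta\in L^n$, so it lies in $W^{1,n}$. Thus $T(\phi,\pi_1,\dots,\pi_n)=\int\phi\,d\pi_1\wedge\dots\wedge d\pi_n$ is an integer rectifiable current with $\|T\|\leq u^qdV_h$. Smooth approximation in $W^{1,n}$ gives $\de T=0$. The identity map to $(\Sp^n,g(t))$ is $1$-Lipschitz and sends $T$ to the fundamental cycle. So $\mathbf M(T)\geq\Vol(\Sp^n,g(t))\to\int u^q$.
\end{proof}

Let $X$ be the set where $\|T\|$ has positive lower density. It contains $\{u<\infty\}$ by Lemma \ref{average}, so its completion is $(\Sp^n,d)$. The compact sets $W_K=\{\sup_iu_i\leq K\}$ exhaust almost all of $\Sp^n$, and $u\leq K$ on $W_K$.

\begin{claim}\label{dist}
On $W_K\times W_K$, both $d_i$ and $d^t$ converge uniformly to $d$.
\end{claim}

\begin{proof}
All these functions are equi-Lipschitz there, by Lemma \ref{average}. In view of \eqref{below} and Claim \ref{space}, it suffices to show $\limsup d_i(x,y)\leq d(x,y)$.

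Let $\gamma$ be a $d$-geodesic from $x$ to $y$, and average over the rotations $\Psi$ within distance $r$ of the identity. For each $z$, the distribution of $\Psi z$ is bounded by $C$ times the normalized volume of $B_{Cr}(z)$. Hence
\[
d_i(x,y)\leq CrK^\beta+\int_\gamma\fint u_i(\Psi z)^\beta\,d\Psi\,ds_h(z).
\]
As $i\to\infty$ we may replace $u_i$ by $u$, because $u_i^\beta\to u^\beta$ in $L^1$. As $r\to0$, the right side then tends to $\int_\gamma u^\beta=d(x,y)$, by Lemma \ref{average} and dominated convergence.
\end{proof}

Given $\ve\in(0,1)$, choose $K$ so that $\Sp^n\setminus W_K$ has volume at most $\ve$ for $g_\infty$ and for every $g_i$. Then choose $t$ with $d\leq d^t+\ve$ on $W_K$. For large $i$ we have $g_i\geq g_i(t)\geq(1-\ve)^2g(t)$, and $d_i\leq(1-\ve)d^t+(2+\Lambda)\ve$ on $W_K$. By Lemma \ref{filling}, each of $(\Sp^n,g_i)$, $(\Sp^n,g(t))$ and $(X,d,T)$ is within $C\ve$ of $(\Sp^n,(1-\ve)^2g(t))$. The volumes converge by Proposition \ref{limitflow}. This proves (a) and (c).

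The first limit in (b) is Lebesgue's differentiation theorem. For the second, let $u(x)<\infty$. Lower semicontinuity of $u$ gives $d\geq(u(x)^\beta-o(1))d_h$ on $B_r(x)$. In the other direction, integrate along round segments. The average of $(d-u(x)^\beta d_h)_+$ over $B_r(x)\times B_r(x)$ is then at most $Cr\fint_{B_r(x)}|u^\beta-u(x)^\beta|=o(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Kuiper's theorem \cite{Kuiper}, we may assume $g_i=u_i^4h$. By Lemma \ref{noncollapse}, after a M\"obius transformation $\rho(0,1)\geq c(\Lambda)$ in some stereographic chart. Then $u_i\geq c(\Lambda)$ on a hemisphere, and hence everywhere by \eqref{harnack}. So {\bf(B)} holds, with a larger $\Lambda$, in the stereographic chart centered at any point. By Proposition \ref{UI} and a finite covering, the functions $u_i^6$ are uniformly integrable. Thus Theorem \ref{main2} applies.

It remains to show that $X$ is geodesic. We prove that every interior point $x$ of a $d$-geodesic has positive lower density. Use a stereographic chart whose pole is a point different from $x$ where $u<\infty$. The limiting conformal factor is then a Newtonian potential, so \eqref{spheres} holds for it. Hence $\fint_{\de B_t(x)}u^6\leq CU(x,r)^6$ for at least half of the radii $t\in(r/2,r)$.

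On such a sphere, H\"older's inequality shows that the great circles through any given point have average $g_\infty$-length at most $C\rho(x,r)$. Any two great circles meet, so the sphere has $d$-diameter at most $C\rho(x,r)$. For small $r$ the geodesic meets it on both sides of $x$. Therefore the sphere lies in the $d$-ball of radius $C\rho(x,r)$ about $x$. The union of these spheres has mass at least $cr^3U(x,r)^6=c\rho(x,r)^3$. Finally, $\rho(x,r)$ is continuous in $r$ and tends to zero, because $\rho(x,r)^3\leq C\int_{B_r(x)}u^6$. So $x\in X$.
\end{proof}

\section{Examples in higher dimensions}\label{examples}

For $n\geq4$ a superharmonic function can blow up like a power along a segment. We use this to hide volume near a point.

\begin{proof}[Proof of Theorem \ref{main3}]
Put $p=\frac{2(n-1)}{n-2}$ and fix $\vartheta$ with $\frac{(n-1)(n-2)}{2n}<\vartheta<\frac{n-2}2$. Then
\[
p\vartheta<n-1,\qquad\vartheta\leq n-3,\qquad b:=q\vartheta-(n-1)\in(0,1).
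\]
Let $\sigma>0$ be small and fixed, let $\lambda\to0$, and put $\ve=\lambda^{n/b}$. For $y=(y',z)\in\RR^{n-1}\times\RR$ define
\[
\phi(z)=\log(1+\ve\cosh\sigma z),\qquad w=|y'|^2+\phi(z)^2,\qquad v=w^{-\vartheta/2}.
\]
Direct calculation gives $|\phi'|\leq\sigma\min\{1,\phi\}$ and $0\leq\phi\phi''\leq2\sigma^2$. So $w$ is convex, $|Dw|^2\leq4w$ and $\Delta w\geq2(n-1)$. Since $\vartheta\leq n-3$, it follows that $\Delta v\leq0$.

Let $u_0=(2/(1+|x|^2))^{\frac{n-2}2}$ be the round conformal factor, and let $\chi$ be a cutoff between $B_1$ and $B_2$. Define
\[
u_\lambda(x)=u_0(x)+\chi(x)\,v(x/\lambda),\qquad g_\lambda=u_\lambda^{\frac4{n-2}}g_{\rm euc}.
\]
The functions $\lambda^2w(x/\lambda)$ have bounded second derivatives and converge to $|x'|^2+\sigma^2x_n^2$. Hence $v(x/\lambda)\to0$ in $C^2_{\rm loc}(\RR^n\setminus\{0\})$. As $\Delta u_0<0$, the metric $g_\lambda$ has positive scalar curvature on $\Sp^n$ for small $\lambda$.

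\medskip\noindent{\bf Step 1.} Volume and distances.\medskip

We have $\int_{\RR^{n-1}}v^qdy'=C\phi^{-b}$, so $\int_{B_2}v(x/\lambda)^qdx\leq C\lambda^n(\ve^{-b}+\lambda^{-1})\leq C$. The region $|z|\leq1$, $|y'|\leq\ve$ contributes at least $c$. Thus
\[
\Vol(\Sp^n,h)+c\leq\Vol(\Sp^n,g_\lambda)\leq C .
\]
Next, $0\leq u_\lambda-u_0\leq\chi\cdot(\lambda/|x'|)^\vartheta$ and $\frac{2\vartheta}{n-2}<1$. So the metrics converge uniformly away from the axis, and any point can be moved to distance $r$ from the axis along a path of length at most $Cr+o(1)$. Hence $d_{g_\lambda}\to d_h$ uniformly. By Lemma \ref{filling} the intrinsic flat limit is the round sphere, and volume is lost along every subsequence.

\medskip\noindent{\bf Step 2.} Minimal hypersurfaces.\medskip

Suppose a closed minimal hypersurface $\Sigma$ lies in $\{|x|\leq c\}$, with $c$ small. In the coordinates $y=x/\lambda$ it is stationary for $\int\hat u^p$, where $\hat u=u_0(\lambda y)+v(y)\geq1$. The level set $\{w=t^2\}$ has Euclidean mean curvature at least $(n-2)/t$, and on it $|D\log\hat u|\leq\vartheta t^{-1-\vartheta}+C\lambda$. So in $\{|x|\leq1\}$ it is strictly mean convex for $g_\lambda$ when $t_0\leq t\leq2c/\lambda$, where $t_0=t_0(n,\vartheta)$. By the maximum principle, $\Sigma\subset\{|y'|\leq t_0\}$.

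Put $\kappa=\sqrt\sigma$ and $V=\cosh(\kappa z)\,y'+\kappa^{-1}\sinh(\kappa z)\,\de_z$. Then $V\cdot Dv\geq-\vartheta v\cosh\kappa z$. Therefore, on $\Sigma$,
\[
\operatorname{div}_\Sigma V+p\,V\cdot D\log\hat u\geq\big(n-1-p\vartheta-\kappa t_0-C(\sigma)\lambda\big)\cosh\kappa z .
\]
This is positive if first $\sigma$ and then $\lambda$ are small, which contradicts the first variation formula.

So every closed minimal hypersurface contains a point outside $\{|x|\leq c\}$. The metrics converge in $C^2$ on a ball of fixed size around that point. The monotonicity formula then gives a uniform lower bound for the area.
\end{proof}

\end{document}
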